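\documentclass{epl2}
\usepackage{amsmath, amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Oid}{\Omega_{\rm id}}

\title{Casimir forces in a condensed interacting Bose gas: Dirichlet walls of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Casimir forces for Dirichlet walls of arbitrary shape}
\institute{}

\abstract{We determine the thermal Casimir forces in a weakly repulsive Bose gas below its condensation temperature, in the limit of infinitely many species. The gas fills a container of size $D$ which may hold immersed bodies. All walls are smooth, have arbitrary shape, and impose Dirichlet boundary conditions. In the ideal gas such walls are known to produce non-universal forces. We prove that for $D$ much larger than the healing length all forces and torques are universal. They derive from the determinant of the Laplacian with Neumann, not Dirichlet, boundary conditions. We also obtain the free energy for $D$ comparable with the healing length, which contains the leading non-universal term of the ideal gas as a limiting case. Universality is restored because the interaction flattens the condensate and cancels the energy cost of confinement.}

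\begin{document}

\maketitle

\section{Introduction}

Thermal fluctuations of a confined fluid give rise to long-ranged forces at a critical point, and throughout a phase with broken continuous symmetry \cite{Krech,KG,DD}. At large distances these Casimir forces are expected to be universal. The Bose gas allows one to test this expectation starting from a Hamiltonian.

For the ideal gas between parallel Dirichlet walls at distance $D$, Martin and Zagrebnov \cite{MZ} found the force per unit area $-k_BT\zeta(3)/4\pi D^3$ at chemical potential $\mu=0$, see also \cite{GD}. Napi\'orkowski, Piasecki and Turner \cite{NPT} pointed out that a condensate is present only if $\mu$ follows the one-particle ground state energy $\epsilon_G>0$. Along this path the leading $D$-dependent term of the surface free energy density is
\be
\label{npt}
-\frac{\pi\zeta(3/2)}{4}\,\frac{k_BT}{\lambda D},
\ee
where $\lambda$ is the thermal de Broglie wavelength. The resulting force decays as $1/D^2$ and is not universal. One would like to know whether this effect survives interactions, and what happens when the walls are not planar.

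The imperfect Bose gas \cite{NP} is not suited to these questions, since its interaction does not respond to the depletion of density near a wall. Diehl and Rutkevich \cite{DR} considered instead $n$ species of bosons with short-range repulsion in the limit $n\to\infty$, see also \cite{FKSS,largeN}. They related the critical behavior in a slab to that of the classical $O(\infty)$ model. For that model the slab problem was solved numerically \cite{Diehl,DBR}, and its low-temperature asymptotics was obtained from a mapping onto a nonlinear $\sigma$ model \cite{Diehl}. For non-planar walls one relies on the effective description of a superfluid by a free phase field with Neumann boundary conditions \cite{LK,KG}. As far as we know, the forces predicted by this description have not been proved to follow from a microscopic gas with hard walls in a general geometry. The planar amplitude does not test the boundary condition, because it is the same in the Dirichlet and Neumann cases.

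Here we give such a proof for the many-species gas. It holds for walls of any smooth shape, at any temperature below $T_c$, and at small but fixed coupling. We also identify the regime in which the term (\ref{npt}) is found.

\section{Casimir forces}

The gas occupies the region $\Lambda=D\Lambda_1$, where $\Lambda_1$ is a fixed bounded connected three-dimensional domain with smooth boundary. Holes in $\Lambda_1$ represent immersed bodies. A slab with lateral periodic boundary conditions is also admitted. Each species has the one-particle Hamiltonian $h=-(\hbar^2/2m)\Delta+U$ with Dirichlet boundary conditions and a continuous wall potential $U$, which may be zero. Any two particles interact through the potential $w_R/n$, where $w_R(x)=R^{-3}w(x/R)$. The function $w\ge0$ is continuous, compactly supported and of positive type, with $\int w=g>0$.

When $R\to0$ and $nR^3\to\infty$, the grand canonical free energy per species converges to
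\be
\label{var}
\Omega=\max_{V:\;h+V>0}\left\{\Oid[V]-\frac1{2g}\int_\Lambda(V+\mu)^2\right\},
\ee
where $\Oid[V]=k_BT\,\Tr\ln(1-e^{-\beta(h+V)})$ and $\beta=1/k_BT$. The maximizer is the unique solution of
\be
\label{sc}
V=g\rho-\mu,\qquad \rho(x)=\gamma(x,x),\qquad \gamma=\big[e^{\beta(h+V)}-1\big]^{-1}.
\ee
The bulk gas is condensed for $\mu=g(\rho_c+\rho_0)$, where $\rho_c=\zeta(3/2)/\lambda^3$ and $\rho_0>0$ is the condensate density. Its pressure is then $p=k_BT\zeta(5/2)/\lambda^3+\mu^2/2g$. Since the condensed phase occupies a whole interval of $\mu$, no $D$-dependent path is needed and forces can be taken at fixed $\mu$. We introduce the healing length $\xi$ and two dimensionless parameters,
\be
\xi=\frac{\hbar}{\sqrt{2mg\rho_0}},\qquad \kappa=\frac{4\pi}{\rho_0\lambda^2\xi},\qquad b=\beta g\rho_0 .
\ee
At fixed density and fixed $T<T_c$ one has $\kappa\propto\sqrt g$ and $b\propto g$.

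We now move each connected wall rigidly. Let $X_1$ be a smooth vector field which generates a rigid motion near each component of the boundary of $\Lambda_1$. We transport $\Lambda_1$, and with it $\Lambda$ and $U$, along the flow of $X_1$ for a time $a$, and define
\be
F_C=-\frac{\partial}{\partial a}\big(\Omega+p|\Lambda|\big)\Big|_{a=0}.
\ee
If one body is translated by the distance $aD$, the force on it is $F_C/D$. If it is rotated by the angle $a$, the torque is $F_C$.

We state the results first and give their proofs in the Appendix. Assume that $|U|\le Ag\rho_0$, with $A$ arbitrary, and that $U$ vanishes farther than $\xi$ from the walls. Let $\Delta_N$ be the Neumann Laplacian on $\Lambda_1$, and let $\det'$ denote the zeta-regularized determinant without the zero mode. {\it There are positive constants $\kappa_0,c,C$ and a function $\omega$ vanishing at infinity, all depending only on $\Lambda_1$, $X_1$ and $A$, such that for $\kappa\le\kappa_0$, $b\le1$ and $D\ge C\xi$}
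\be
\label{main}
\left|\frac{F_C}{k_BT}+\frac{\partial}{\partial a}\ln\frac{\det'(-\Delta_N)}{|\Lambda_1|}\right|\le\omega(D/\xi)+\frac{C}{\kappa}\,e^{-cD/\xi}.
\ee

Thus for $D\to\infty$ the ratio $F_C/k_BT$ depends on the shape of the walls alone. The wavelength $\lambda$, the condensate density, the coupling and the wall potential all drop out, even if $U$ is attractive or varies along the walls. The bound is uniform in $g$, and shows that the universal law holds once $D/\xi\gg1+|\ln\kappa|$.

The proof also shows the mechanism. The condensate wave function becomes flat away from the walls. The lowest eigenvalue of $h+V$ is then $k_BT/\rho_0|\Lambda|$ to leading order, far below $\epsilon_G\sim D^{-2}$. The low excited levels, in units of $\hbar^2/2mD^2$, converge to the Neumann eigenvalues, although every eigenfunction vanishes at the walls. The limit in eq.~(\ref{main}) is therefore not that of the ideal gas at $\mu=0$, which involves the Dirichlet determinant. Determinants of both kinds can be evaluated by scattering methods \cite{EGJK}.

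For the periodic $L\times L\times D$ slab the determinant follows by separation of variables. The limiting force per unit area is
\be
\label{slab}
-\frac{k_BT}{L^2}\left[\sum_{{\bf k}\ne0}\frac{2|{\bf k}|}{e^{2|{\bf k}|D}-1}+\frac{c_*}{L}\right],\qquad {\bf k}\in\frac{2\pi}{L}\mathbb Z^2,
\ee
where $c_*$ is a pure number. For $L/D\to\infty$ this tends to $-k_BT\zeta(3)/4\pi D^3$, the value expected from \cite{DR,Diehl}. There is no $1/D^2$ or $\ln D/D^3$ term.

Our second result concerns $D$ comparable with $\xi$. Let $U=0$, and let $\Omega_0=\Oid[0]$ be the free energy of the ideal gas at $\mu=0$ in the same container. {\it If $D\to\infty$ with $T$, $\mu D^2$ and $gD^2>0$ fixed, then}
\be
\label{cross}
\Omega=\Omega_0+\min_{\phi}\int_\Lambda\left[\frac{\hbar^2}{2m}|\nabla\phi|^2-\mu(\rho_c+\phi^2)+\frac g2(\rho_c+\phi^2)^2\right]+o(D),
\ee
{\it where $\phi$ is real and vanishes at the walls.} The minimum is proportional to $D$ and is not universal. A Gross-Pitaevskii condensate in a uniform thermal cloud was described for the single-species gas in a Dirichlet box by Deuchert and Seiringer \cite{DS}; eq.~(\ref{cross}) is its analogue in our model.

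To compare with \cite{NPT}, put $\mu=\epsilon_G+g\rho_1$ with fixed $\rho_1>\rho_c$, so that a condensate is present. The minimum then lies between $-(\rho_c\epsilon_G+g\rho_1^2/2)|\Lambda|$ and $-\rho_c\epsilon_G|\Lambda|$. For $gD^2\to0$ it reduces to
\be
\label{ideal}
-\rho_c\,\epsilon_G\,|\Lambda| .
\ee
In the slab $\epsilon_G=\pi k_BT\lambda^2/4D^2$, and eq.~(\ref{ideal}) divided by $L^2$ is exactly the term (\ref{npt}). We conclude that the non-universal term has a counterpart for every shape, but that it describes only containers smaller than the healing length.

These results have limits. They concern $n=\infty$, and eq.~(\ref{main}) requires weak coupling. The shape is fixed while $D/\xi\to\infty$, so in eq.~(\ref{slab}) the limit $L/D\to\infty$ is taken last. We obtain no rate for $\omega$, and so do not establish the logarithmic correction predicted for the slab in \cite{Diehl}.

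\section{Appendix}

In this Section we prove eqs.~(\ref{var}), (\ref{main}) and (\ref{cross}). We set $\hbar^2/2m=1$. Elliptic estimates, the maximum principle and Schauder's fixed point theorem are used in their standard forms \cite{GT}.

\medskip\noindent{\it The variational formula.}
Denote by $W(V)$ the functional in eq.~(\ref{var}), defined for $V\in L^2(\Lambda)$ with $h+V>0$. It is strictly concave. It tends to $-\infty$ when $\|V\|_2\to\infty$ or when the lowest eigenvalue of $h+V$ tends to zero. It is weakly upper semicontinuous, because the eigenvalues are weakly continuous in $V$ and contribute negative terms. Hence it has a unique maximizer, which is the only solution of eq.~(\ref{sc}) with $h+V>0$. Since $V\ge-\mu$, the density is continuous and vanishes at the walls.

Let $\Omega_n$ be the free energy of the $n$-species gas, $J=\frac12\int\rho\,(w_R*\rho)$ and $\delta=w_R(0)/2n$. Positive type of $w_R$, applied to the measure $\sum_i\delta_{x_i}-n\rho$, bounds the interaction from below by a one-body operator. The Gibbs variational principle, applied to the quasi-free state with density matrix $\gamma$ for each species, gives an upper bound. The result is
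\be
\Oid[w_R*\rho-\mu-\delta]-J\le\frac{\Omega_n}{n}\le\Oid[V]-g\int\rho^2+J+\delta\,\Tr\gamma^2 .
\ee
As $\delta\to0$ and $w_R*\rho\to g\rho$ uniformly, both sides converge to $W(V)$. This proves eq.~(\ref{var}).

\medskip\noindent{\it The self-consistent equations.}
Until the last step we set $\xi=1$, so that $\beta=b$, $g=\kappa b$ and $g\rho_0=1$, and we take $D$ large. Constants $c,C>0$ may change from line to line. We write $d=d(x)$ for the distance to the walls. In the periodic case $d$ is capped at a small multiple of $D$, so that all balls used below are Euclidean.

Let $H=h+V$, with lowest eigenvalue $E$. Let $G_t$ be the kernel of $e^{-tH}$, and $G_t^\perp$ the same kernel with the ground state removed. Let $G_t^0$ be the free heat kernel on $\mathbb R^3$, and $\delta G_t=G_t^\perp-G_t^0$. Kernels and their derivatives are taken at $x=y$ unless arguments are shown. Sums over $t$ run over $b,2b,\dots$. Expanding $\gamma$ in a geometric series turns eq.~(\ref{sc}) into
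\be
\label{gp}
V=\varphi^2-1+\kappa f,\qquad H\varphi=E\varphi,\qquad\varphi>0,\qquad\int\varphi^2=\frac{\kappa b}{e^{bE}-1},
\ee
together with
\be
\label{fix}
f=\mathcal N\equiv b\sum_t\delta G_t .
\ee

Take $M\ge1$ and assume $\kappa M\le1$. Let $\mathcal S$ be the set of continuous $f$ on $\overline\Lambda$ with $|f|\le M/(d+\sqrt b)$ which, for $d>1$, can be split as $f=f_1+f_2$ with
\be
\label{set}
|f_1|\le\frac M{d^2},\qquad|\nabla f_2|\le\frac{M\ln(1+d)}{d^2},\qquad|\Delta f_2|\le\frac M{d^2}.
\ee
Derivatives are meant weakly, so $\mathcal S$ is convex and closed under uniform convergence. We solve eq.~(\ref{gp}) for given $f\in\mathcal S$ and then show that $\mathcal N\in\mathcal S$. The constants in these two steps do not depend on $M$.

\medskip\noindent{\it The condensate.}
For fixed $E\in[0,1]$ the function $\varphi$ obeys
\[
-\Delta\varphi+(\varphi^2-1-E+U+\kappa f)\varphi=0,\qquad |U+\kappa f|\le A'/d,
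\]
with $A'=A+1$. Put $\alpha=A'+3$, and take the function equal to $d-\alpha d^2/2$ for $d\le1/\alpha$ and constant beyond. A large multiple of it is a supersolution.

Next take a ball $B\subset\Lambda$ of fixed radius, so large that the lowest Dirichlet eigenvalue of $-\Delta+A'/\mathrm{dist}(x,\partial B)$ is below $1/2$. The corresponding eigenfunction vanishes linearly on $\partial B$, and a small multiple of it is a subsolution. Such balls can be placed anywhere inside $\Lambda$, including tangent to any point of the walls.

A positive solution therefore exists. It is unique, because the coefficient of $\varphi$ increases strictly with $\varphi$ \cite{BO}. It follows that $\varphi$ increases continuously with $E$ and satisfies
\be
\label{two}
c\min(1,d)\le\varphi\le C\min(1,d).
\ee
The normalization in eq.~(\ref{gp}) then selects a unique $E$, and $0<E\le C\kappa D^{-3}$.

For $d>1$ put $v=\varphi^2-1+\kappa f_2$. Direct differentiation gives
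\begin{align}
[-\Delta+\varphi(\varphi+1)](\varphi-1)&=(E-\kappa f)\varphi,\label{e1}\\
[-\Delta+2\varphi^2]\,v&=2\varphi^2(E-\kappa f_1)-2|\nabla\varphi|^2-\kappa\Delta f_2.\label{e2}
\end{align}
If $(-\Delta+Q)u=\chi$ in the ball $B(x,d/2)$ and $Q\ge c$, the maximum principle yields
\[
|u(x)|\le C\sup|\chi|+Ce^{-cd}\sup|u|.
\]
We apply this to eq.~(\ref{e1}) and use the gradient estimate on unit balls. Both $\varphi-1$ and $\nabla\varphi$ are then $O(e^{-cd}+\kappa M/d)$. The rhs of eq.~(\ref{e2}) is consequently $O(e^{-cd}+\kappa M/d^2)$, and by the same argument so are $v$ and $\nabla v$. Since $V=v+\kappa f_1$ and $2\varphi\nabla\varphi=\nabla v-\kappa\nabla f_2$, we obtain for $d>2$
\be
\label{flat}
\begin{split}
|\varphi-1|&\le C(e^{-cd}+\kappa Md^{-1}),\\
|\nabla\varphi|&\le C(e^{-cd}+\kappa Md^{-2}\ln d),\\
|V|&\le C(e^{-cd}+\kappa Md^{-2}).
\end{split}
\ee
In particular $|U+V|\le C/d^2$ throughout $\Lambda$.

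\medskip\noindent{\it The thermal cloud.}
We claim that for $k,l,q\in\{0,1\}$ and $\nu=k+l+2q$
\be
\label{heat}
\big|\nabla_x^k\nabla_y^l\partial_t^q\,\delta G_t\big|\le Ct^{-3/2}\times
\begin{cases}d^{-2}\,t^{1-\nu/2},&t\le d^2,\\ d^{-\nu},&t\ge d^2.\end{cases}
\ee

Consider first $t\le d^2$. Let $H'$ be the operator on $\mathbb R^3$ with potential $U+V$ in $B(x,d/2)$ and zero outside, and let $G'_t$ be its heat kernel. Following \cite{CGT}, we write
\[
e^{-tH}=(4\pi t)^{-1/2}\int d\theta\,e^{-\theta^2/4t}\cos(\theta\sqrt H).
\]
By finite propagation speed the wave operators of $H$ and $H'$ agree on $B(x,d/4)$ for $|\theta|<d/4$. Moreover $H>0$ and $H'\ge-C/d^2$. Hence every derivative $(d^2\partial_t)^j(e^{-tH}-e^{-tH'})$, restricted to this ball, has norm $O(e^{-cd^2/t})$. Interior elliptic estimates in $x$ and in $y$ then bound the derivatives of $G_t-G'_t$ in question by $Cd^{-3-\nu}e^{-cd^2/t}$.

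We expand $G_t'$ in its Duhamel series about $G_t^0$. Each order brings a factor $O(t/d^2)$, and the series converges factorially. Each spatial derivative acts on an outer free kernel and produces an integrable singularity, at the total cost $t^{-1/2}$. The same holds for complex $t$ with $|\arg t|\le\pi/4$, so Cauchy's formula controls $\partial_t$. Finally, by eq.~(\ref{two}) and the gradient estimate, the ground state contributes $O(D^{-3}d^{-\nu})$. This proves the first line of eq.~(\ref{heat}).

For large times we use the ground state representation and Nash's method \cite{Nash,Davies}. The expectation of $H-E$ in the state $\varphi u$ is $\int\varphi^2|\nabla u|^2$. For $r\le cD$, cover $\Lambda$ with bounded overlap by cubes of side $r$, using normal coordinates near the walls. By eq.~(\ref{two}), the weight $\varphi^2$ on each cube is comparable to a monotone function of one coordinate. Such a weight obeys the Poincar\'e inequality with constant $Cr^2$. Its integral over the cube is at least $cr^3\min(1,r^2)$. Summing over cubes gives
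\be
\label{nash}
\int\varphi^2u^2\le Cr^2\int\varphi^2|\nabla u|^2+C(r^{-3}+r^{-5})\Big(\int\varphi^2|u|\Big)^2 .
\ee
If $\int\varphi^2u=0$, chaining finitely many overlapping cubes of side $cD$ gives $\int\varphi^2u^2\le CD^2\int\varphi^2|\nabla u|^2$. For such $u$, eq.~(\ref{nash}) therefore holds for all $r>0$.

Take $\varphi u=e^{Et}G_t^\perp(x,\cdot)$. Positivity of $G_t$ gives $\int\varphi^2|u|\le2\varphi(x)$. Put $z(t)=\varphi(x)^{-2}\int\varphi^2u^2$, and choose $r$ so that the last term of eq.~(\ref{nash}) is at most half of the lhs. This yields $-z'\ge c\min(z^{5/3},z^{7/5})$, and on integration
\[
G_t^\perp\le C\varphi^2\,(t^{-3/2}+t^{-5/2}).
\]
We use this with eq.~(\ref{two}) for $t\ge d^2$, and the first line of eq.~(\ref{heat}) for $t\le d^2$. Thus
\be
\label{ultra}
G_t^\perp\le Ct^{-3/2}\quad\text{for all $x\in\Lambda$ and $t>0$}.
\ee
The spectral theorem now gives $|\partial_t^jG_t^\perp(x,y)|\le C_jt^{-3/2-j}$. Gradient estimates in $B(x,d/2)$, applied in each variable, give the second line of eq.~(\ref{heat}).

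The Laplacian of the diagonal $G_t^\perp(x,x)$ equals $2(\nabla_x\cdot\nabla_y+\partial_t+V)G_t^\perp$ for $d>1$, while $(\nabla_x\cdot\nabla_y+\partial_t)G_t^0=0$. By eq.~(\ref{heat}) it is therefore bounded by $Cd^{-2}t^{-3/2}$ for all $t$.

Let $\mathcal N_1$ and $\mathcal N_2$ be the parts of the sum (\ref{fix}) with $t\le1$ and $t>1$. Summing the preceding bounds over $t$, we find $|\mathcal N|\le C/(d+\sqrt b)$ and, for $d>1$,
\[
|\mathcal N_1|\le Cd^{-2},\qquad|\nabla\mathcal N_2|\le Cd^{-2}\ln(1+d),\qquad|\Delta\mathcal N_2|\le Cd^{-2}.
\]
We now fix $M$ larger than these constants and set $\kappa_0=1/M$. Then $f\mapsto\mathcal N$ maps $\mathcal S$ into itself. At fixed $D$ and $b$ this map is continuous, since $(\varphi,E)$ is unique and $E$ is an isolated eigenvalue. Its image is bounded in $C^1(\overline\Lambda)$, since the potentials are uniformly bounded. Schauder's theorem provides a fixed point. By uniqueness it is the solution of eq.~(\ref{sc}), which therefore obeys eqs.~(\ref{two}), (\ref{flat}), (\ref{heat}) and (\ref{ultra}).

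\medskip\noindent{\it The force.}
Put $X(x)=DX_1(x/D)$, $S_{ij}=(\partial_iX_j+\partial_jX_i)/2$ and $\sigma=\mathrm{div}X$. Then $S$ is supported where $d\ge cD$, its $k$-th derivatives are $O(D^{-k})$, and $\int\sigma=\partial_a|\Lambda|$.

Transporting $V$ with the flow in eq.~(\ref{var}) gives a lower bound on $\Omega(a)$. For any density matrix $\tilde\gamma$ with density $\tilde\rho$ and entropy $\Sigma$, the Gibbs principle gives
\[
\Omega\le\Tr(h-\mu)\tilde\gamma-T\Sigma+\frac g2\int\tilde\rho^2 .
\]
Transporting $\gamma$ unitarily thus gives an upper bound. Both bounds are differentiable and are exact at $a=0$. Hence $\Omega$ is differentiable there, and its derivative is that of the upper bound:
\be
\label{stress}
\partial_a\Omega=\int\Big[-2S_{ij}\,\partial_{x_i}\partial_{y_j}\gamma+\frac12\rho\,\Delta\sigma-\frac g2\sigma\rho^2\Big].
\ee
The ideal gas part of $p$ equals $2\sum_t\partial_{x_1}\partial_{y_1}G_t^0$. Using this and $g\rho=\mu+V$, we obtain $-\beta F_C=I_0+b\sum_tI(t)$, where
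\begin{align}
I_0&=\frac1\kappa\int\Big[-2S_{ij}\,\partial_i\varphi\,\partial_j\varphi+\frac12\varphi^2\Delta\sigma-\sigma V-\frac12\sigma V^2\Big],\\
I(t)&=\int\Big[-2S_{ij}\,\partial_{x_i}\partial_{y_j}\delta G_t+\frac12\,\delta G_t\,\Delta\sigma-\sigma VG_t^0\Big].\label{It}
\end{align}

On the support of $S$ we have $V=E+\Delta\varphi/\varphi$, so that
\be
\label{sv}
\int\sigma V=E\int\sigma+\int\sigma|\nabla\ln\varphi|^2-\int\nabla\sigma\cdot\nabla\ln\varphi .
\ee
In $I_0$ the last term combines with $\frac12\int\varphi^2\Delta\sigma$ to give $\int(1-\varphi^2)\nabla\sigma\cdot\nabla\ln\varphi$. All terms other than $-\kappa^{-1}E\int\sigma$ are now quadratic in the quantities bounded in eq.~(\ref{flat}). Also, eqs.~(\ref{gp}) and (\ref{flat}) give $\kappa/E=|\Lambda|[1+O(\ln D/D)]$. Therefore
\be
\label{I0}
I_0=-\partial_a\ln|\Lambda_1|+O\big(D^{-1}\ln^2D+\kappa^{-1}e^{-cD}\big).
\ee

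Next we show that
\be
\label{dom}
|I(t)|\le C\min\big(D^{-1}t^{-1/2},\,Dt^{-3/2}\big).
\ee
The second bound follows directly from eqs.~(\ref{flat}) and (\ref{heat}). It remains to prove the first for $t\le cD^2$. By eq.~(\ref{heat}) it holds for the middle term of eq.~(\ref{It}). The Duhamel expansion used above gives, on the support of $S$,
\[
\partial_{x_i}\partial_{y_j}\delta G_t=-K_{ij}*\tilde V+O(D^{-4}t^{-1/2}),\qquad
K_{ij}(x)=\int_0^tdt'\,\partial_iG^0_{t-t'}(x,0)\,\partial_jG^0_{t'}(x,0).
\]
Here $\tilde V$ is $V$ restricted to a neighborhood of that support of width $cD$, so $\|\tilde V\|_1\le CD$. The kernel $K$ is even and satisfies
\[
\int K_{ij}=\tfrac12\delta_{ij}G_t^0,\qquad\int|x|^2|K|\le Ct^{-1/2}.
\]
Moving the convolution onto $S$ and expanding $S$ to second order, we find that the first term of eq.~(\ref{It}) equals $G_t^0\int\sigma V+O(D^{-1}t^{-1/2})$. Its leading part cancels the third term, which proves eq.~(\ref{dom}).

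\medskip\noindent{\it The Neumann limit.}
Take any sequence with $D\to\infty$, along which $\kappa$, $b$ and $U$ may vary within the stated bounds, and rescale $\Lambda$ to $\Lambda_1$. By eq.~(\ref{flat}) the rescaled $\varphi$ is bounded and tends to $1$ in $C^1_{\rm loc}$. Let $\psi_j=\varphi u_j$, $j\ge1$, be the normalized excited states, with excitation energies $\tilde e_j=\int\varphi^2|\nabla u_j|^2$. Let $e_j$ be the non-zero Neumann eigenvalues.

Using $\varphi$ times the Neumann eigenfunctions in the min-max principle gives $\limsup\tilde e_j\le e_j$. By eq.~(\ref{ultra}) each $\psi_j$ is then bounded uniformly on all of $\Lambda_1$. The rescaled potential is locally bounded, so along a subsequence every $\psi_j$ converges in $C^1_{\rm loc}$. By bounded convergence the limits are orthonormal and orthogonal to the constants. By Fatou's lemma they belong to $H^1(\Lambda_1)$ and have energies at most $\liminf\tilde e_j\le e_j$. Induction on $j$ shows that they form a basis of non-constant Neumann eigenfunctions, and that $\tilde e_j\to e_j$.

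At rescaled time $\tau=t/D^2$, the modes with $j>j_0$ contribute at most $C(\tau)e^{-\tau\tilde e_{j_0}/2}$ to the kernel and its derivatives on the support of $S$. This follows from eq.~(\ref{heat}) at time $t/2$. Furthermore, eqs.~(\ref{flat}) and (\ref{sv}) give $\int\sigma V=O(\ln D)$, so the third term of eq.~(\ref{It}) disappears in the limit. Hence, locally uniformly in $\tau>0$,
\be
D^2I(D^2\tau)\to I_N(\tau)=\int_{\Lambda_1}\Big[-2S_{ij}\,\partial_{x_i}\partial_{y_j}(G^N_\tau-G^0_\tau)+\frac12G^N_\tau\,\Delta\sigma\Big],
\ee
where $G^N_\tau$ is the Neumann heat kernel without its zero mode, and $S$, $\sigma$ now refer to $X_1$. By eq.~(\ref{dom}) these functions are dominated by $C\min(\tau^{-1/2},\tau^{-3/2})$. The Riemann sums $b\sum_tI(t)$, of mesh $b/D^2$, thus converge to $\int_0^\infty I_N\,d\tau$.

The variation of the kinetic energy used in eq.~(\ref{stress}) applies equally to $-\Delta_N$. It gives
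\[
\partial_a\Big[\sum_je^{-\tau e_j}-|\Lambda_1|G_\tau^0\Big]=-\tau I_N(\tau).
\]
We take the Mellin transform, to which the pure power $G^0_\tau$ contributes nothing after analytic continuation. For $\zeta_N(z)=\sum_je_j^{-z}$ and $|\mathrm{Re}\,z|<1/2$ this yields
\[
\partial_a\zeta_N(z)=-\frac1{\Gamma(z)}\int_0^\infty\tau^zI_N(\tau)\,d\tau .
\]
Since $\ln\det'(-\Delta_N)=-\zeta_N'(0)$, we get $\int_0^\infty I_N\,d\tau=\partial_a\ln\det'(-\Delta_N)$. The sequence was arbitrary, so the convergence is uniform in $\kappa$, $b$ and $U$. Together with eq.~(\ref{I0}) this proves eq.~(\ref{main}).

\medskip\noindent{\it The crossover.}
We return to fixed $\beta$, with $U=0$ and $\mu,g\propto D^{-2}$. Let $\rho_V$ be the density of the ideal gas in a potential $V$. Suppose that $|V|\le CD^{-2}$ and $-\Delta+V\ge c(-\Delta)$, as is the case for $V=0$. Each term of the series $\rho_V=\sum_{l\ge1}G_{l\beta}$ then converges to $G^0_{l\beta}$ in the mean over $\Lambda$, and its mean is at most $Cl^{-3/2}$. Hence $\rho_V\to\rho_c$ in the mean. For $V=0$ the density is also bounded, so it converges in the mean square.

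Let $\phi$ be the non-negative minimizer in eq.~(\ref{cross}), which is bounded uniformly in $D$, and put $\tilde\rho=\rho_{V=0}+\phi^2$. For every admissible $V$, concavity gives $\Oid[V]\le\Omega_0+\int V\rho_{V=0}$, and positivity gives $\int(|\nabla\phi|^2+V\phi^2)\ge0$. Adding these and completing the square in $V$, we obtain
\[
W(V)\le\Omega_0+\int\Big[|\nabla\phi|^2-\mu\tilde\rho+\frac g2\tilde\rho^2\Big].
\]
This is the upper bound in eq.~(\ref{cross}).

For the lower bound put $V_*=g(\rho_c+\phi^2)-\mu$. Minimality of $\phi$ implies $-\Delta+V_*\ge0$ and $(-\Delta+V_*)\phi=0$. The minimum in eq.~(\ref{cross}) therefore equals $\int[\rho_cV_*-(V_*+\mu)^2/2g]$. For any $\eta\in(0,1)$ the potential $V=V_*+\eta D^{-2}$ satisfies the two conditions above, with $c$ depending on $\eta$. Concavity gives $\Oid[V]\ge\Omega_0+\int V\rho_V$, and hence
\[
\Omega\ge W(V)\ge\Omega_0+\int\Big[\rho_cV_*-\frac{(V_*+\mu)^2}{2g}\Big]-C\eta D-o(D).
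\]
Dividing by $D$ and letting $D\to\infty$ and then $\eta\to0$ completes the proof of eq.~(\ref{cross}).

\end{document}
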